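\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kb}{\overline{k}}

\begin{document}

\title[A short proof of polynomial bounds on prime ideals]{A short proof of explicit polynomial bounds on prime ideals over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq k[x_1,\ldots,x_n]$ be a proper ideal generated in degree at most $d$. Simmons and Towsner found an explicit number $b$, polynomial in $d$, such that if $I$ is not prime, then $fg\in I$ for some $f,g\notin I$ of degree at most $b$. We give a short proof of their theorem that treats all fields at once and whose only quantitative input is Dub\'e's bound for Gr\"obner bases. The proof lowers $b$ from $(2d)^{2^{O(n^2)}}$ to $(2d)^{2^{2n+1}}$. We also obtain a short proof of the corresponding bound for maximal ideals.
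\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A proper ideal $I\subseteq k[x_1,\ldots,x_n]$ is \emph{prime up to $b$} if $fg\notin I$ for all $f,g\notin I$ of total degree at most $b$. If $I$ is generated in degree at most $d$, how large must $b$ be for this condition to force $I$ to be prime?

Degree bounds for operations on polynomial ideals go back to Hermann \cite{Her} and Seidenberg \cite{Sei}. Van den Dries and Schmidt \cite{vdDS} used nonstandard methods to show that $b$ can be chosen to depend only on $n$ and $d$. Schmidt-G\"ottsch \cite{SG} showed that the dependence on $d$ can be made polynomial, without computing the polynomial. Simmons and Towsner first extracted an explicit bound that was not polynomial in $d$ \cite{ST19}, and then proved \cite[Theorem 1.1]{ST} that a function
\begin{equation}\label{eq:ST}
b(n,d)\leq\max\left\{(2d)^{2^{3n^2+2n}},\ (2nd)^{n(n+1)^22^{4n+6}}\right\}
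\end{equation}
suffices. In a related direction, Chistov \cite{Chi} gave doubly exponential bounds on the degrees needed to define an irreducible component of a variety.

We prove the theorem of Simmons and Towsner in the following sharper form.

\begin{theorem}\label{thm:main}
Set $b(n,1)=0$ for all $n\geq 1$, $b(1,d)=d$ for $d>1$, and
\[
b(n,d)=(2d)^{2^{2n+1}}\qquad\text{for } n,d>1.
\]
Let $k$ be any field and let $I\subseteq k[x_1,\ldots,x_n]$ be a proper ideal generated by polynomials of total degree at most $d$. If $I$ is prime up to $b(n,d)$, then $I$ is prime.
\end{theorem}

\noindent This function is polynomially bounded in $d$, and it satisfies \eqref{eq:ST} for all $n,d\geq1$ because $2n+1\leq 3n^2+2n$. The proof is completed in Section \ref{sec:final}, and maximal ideals are treated in Section \ref{sec:max}.

The argument of \cite{ST}, which builds on \cite{SG}, localizes at a maximal independent set of variables and shows that the localized ideal is maximal. It bounds the degrees of rational function coefficients throughout, constructs a primitive element by induction in the separable case, and handles the inseparable case by a further induction and by bounds for linear systems in $p^m$-th powers. We keep the localization but need none of these steps. We extend scalars to a perfect field and give up on showing that the extended ideal is maximal. Instead we show that its quotient by a single polynomial $G$ is maximal. This $G$ divides a polynomial of small degree, so its own degree needs no further estimate.

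The other ingredients are familiar from algorithms for radicals and primary decomposition. Localization, saturation by leading coefficients, and linear forms that separate zeros all appear in the work of Gianni, Trager, and Zacharias \cite{GTZ}. Kemper \cite{Kem} removes inseparability by adjoining $p$-th power roots of the independent variables; see also Steel \cite{Ste}. Our choice of $G$ imitates the textbook construction of an associated prime as a maximal annihilator. Apart from textbook algebra, the only result we use without proof is Dub\'e's bound \cite{Dub}, which is also a starting point of \cite{ST}.

\section{Outline of the argument}

Let $D$ be Dub\'e's bound for $I$. A standard bound on quotient ideals reduces the theorem to the following claim: if every polynomial of degree at most $nD$ outside $I$ is a nonzerodivisor modulo $I$, then $I$ is prime. To prove it, split the variables into a maximal set $y$ that is independent modulo $I$ and the remaining variables $z$. Let $F$ be the perfect closure of $\kb(y)$ and let $J=IF[z]$.

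\begin{itemize}
\item A polynomial over $\kb$ with fractional exponents in $y$ splits into \emph{components}, which are ordinary polynomials over $k$ of no larger degree. It belongs to $J$ exactly when all its components belong to $I$.
\item After a linear change of the variables $z$, the ideal $J$ contains, for each of these variables, a polynomial in that variable alone whose total degree (counting $y$) is at most $D$. Factor these polynomials over $F$, and multiply together as many of the factors as possible without entering $J$. The product $G$ has degree at most $nD$, and $J:G$ is a maximal ideal.
\item Some component of $G$ lies outside $I$ and is therefore a nonzerodivisor modulo $I$. It follows that $I=(J:G)\cap k[y,z]$, which is prime.
\end{itemize}

For example, if $I=(z^p-y)$ in characteristic $p$, then $J$ is generated by $(z-y^{1/p})^p$ and is not even radical. Here $G=(z-y^{1/p})^{p-1}$, and $J:G$ is the maximal ideal $(z-y^{1/p})$.

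\section{Preliminary definitions and results}

Degree always means total degree. For an ideal $I$ and an element $g$ of a ring, we write $I:g=\{f\mid fg\in I\}$, and we call $g$ a \emph{nonzerodivisor modulo $I$} if $I:g=I$.

\begin{theorem}[Gauss' lemma; see {\cite[Chapter IV, \S2]{Lang}}]\label{thm:gauss}
Let $A$ be a unique factorization domain with fraction field $K$. Suppose that a nonzero $w\in A[T]$ factors as $\phi_1\cdots\phi_s$ in $K[T]$. Then the $\phi_i$ can be rescaled by nonzero elements of $K$ so that they lie in $A[T]$ and still have product $w$.
\end{theorem}

The next criterion is a variant of Seidenberg's Lemma 92 in \cite{Sei}.

\begin{lemma}\label{lem:criterion}
Let $F$ be a perfect field with algebraic closure $\Omega$, and let $M$ be a proper ideal of $F[u]=F[u_1,\ldots,u_m]$, where $m\geq 1$. Suppose that $M$ contains an irreducible polynomial $\pi_j\in F[u_j]$ for each $j$, and that distinct zeros of $M$ in $\Omega^m$ have distinct first coordinates. Then $M$ is maximal.
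\end{lemma}

\begin{proof}
Since $F$ is perfect, no $\pi_j$ has a repeated root. By the Chinese remainder theorem, $\Omega[u]/(\pi_1,\ldots,\pi_m)$ is a product of copies of $\Omega$, one for each common zero of the $\pi_j$. Its quotient $\Omega[u]/M\Omega[u]$ is then a product of copies of $\Omega$, one for each zero of $M$. So $\dim_F F[u]/M$ is the number of zeros of $M$. Their first coordinates are distinct roots of $\pi_1$, so this number is at most $\deg\pi_1$.

Since $M$ is proper, the field $F[u_1]/(\pi_1)$ embeds in $F[u]/M$. This field has dimension $\deg\pi_1$ over $F$, so it is all of $F[u]/M$.
\end{proof}

\subsection{Gr\"obner bases}

Recall that a \emph{Gr\"obner basis} of an ideal, for a given monomial ordering, is a finite set of its nonzero elements such that the leading term of every nonzero element of the ideal is divisible by the leading term of a member of the set.

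\begin{theorem}[Dub\'e {\cite[Corollary 8.3]{Dub}}]\label{thm:dube}
Let $k$ be a field and let $I\subseteq k[x_1,\ldots,x_n]$ be generated in degree at most $d$. For every monomial ordering, $I$ has a Gr\"obner basis whose elements have degree at most $2(d^2/2+d)^{2^{n-1}}$. For $d\geq2$ this is at most $2d^{2^n}$.
\end{theorem}

\begin{cor}\label{cor:elim}
If $I$ is as above and $d\geq2$, then the intersection of $I$ with the polynomial ring in any subset of the variables is generated in degree at most $2d^{2^n}$.
\end{cor}

\begin{proof}
Take a lexicographic ordering in which the chosen variables are the least. The elements of a Gr\"obner basis that involve only those variables generate the intersection \cite[Theorem 2.3.4]{AL}.
\end{proof}

\subsection{Quotients}

The following standard consequence is also used in \cite{ST}.

\begin{lemma}\label{lem:quotient}
Let $I\subseteq k[x_1,\ldots,x_n]$ be generated in degree at most $e\geq1$, and let $g\neq0$ have degree at most $e$. Then $I:g$ is generated in degree at most $2(e+1)^{2^{n+1}}$.
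\end{lemma}

\begin{proof}
With a new variable $t$, we have
\[
I\cap(g)=\bigl(tI,(1-t)g\bigr)\cap k[x_1,\ldots,x_n].
\]
For one inclusion write $f=tf+(1-t)f$, and for the other set $t=1$ and $t=0$. By Corollary \ref{cor:elim}, $I\cap(g)$ is generated in degree at most $2(e+1)^{2^{n+1}}$. Dividing the generators by $g$ gives generators of $I:g$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $I$ be a proper ideal of $S=k[x_1,\ldots,x_n]$ generated in degree at most $d$. We first dispose of the two special values of $b$.

If $d=1$, an affine change of coordinates makes $I$ an ideal generated by variables, so $I$ is prime. If $n=1$ and $I\neq0$, then $I=(f)$ with $1\leq\deg f\leq d$. No proper factor of $f$ lies in $I$, so primality up to $d$ makes $f$ irreducible and $I$ prime.

From now on $n,d\geq2$ and $D=2d^{2^n}$. Until the last step of the proof we work under the following hypothesis:
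\begin{equation}\tag{$*$}\label{eq:hyp}
\text{every $g\in S\setminus I$ with $\deg g\leq nD$ is a nonzerodivisor modulo $I$.}
\end{equation}
Choose a maximal subset $y=(y_1,\ldots,y_r)$ of the variables, possibly empty, with $I\cap k[y]=0$. Call the remaining variables $z=(z_1,\ldots,z_m)$. By maximality,
\begin{equation}\label{eq:dependent}
I\cap k[y,z_j]\neq0\qquad\text{for } 1\leq j\leq m.
\end{equation}
If $m=0$, then $I=0$ is prime, so we assume $m\geq1$.

Let $p$ be the characteristic of $k$ if that is positive, and let $p=1$ otherwise. Fix an algebraic closure $\Omega$ of $k(y)$, let $\kb\subseteq\Omega$ be the algebraic closure of $k$, and put
\[
R=\bigcup_{q=1,p,p^2,\ldots}\kb\bigl[y_1^{1/q},\ldots,y_r^{1/q}\bigr],\qquad F=\operatorname{Frac}R,\qquad J=IF[z].
\]
The field $F$ is perfect, because in positive characteristic every element of $R$ has a $p$-th root in $R$. An element of $R[z]$ is a polynomial over $\kb$ in $y$ and $z$, except that the exponents of the $y_i$ may be any nonnegative elements of $\mathbb{Z}[1/p]$. Its degree is defined as usual, and degrees add under multiplication.

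\subsection{Recovering $I$ from $J$}

We begin with the leading coefficient argument of \cite{GTZ}; compare \cite[Proposition 4.4.4]{AL}.

\begin{lemma}\label{lem:saturated}
Assume \eqref{eq:hyp}. Then every nonzero $a\in k[y]$ is a nonzerodivisor modulo $I$.
\end{lemma}

\begin{proof}
Use a lexicographic ordering in which the $z_j$ are greater than the $y_i$. View a nonzero $f\in S$ as a polynomial in $z$ over $k[y]$, and let $\mu(f)$ be its greatest power product in $z$ and $c(f)\in k[y]$ the coefficient of $\mu(f)$.

Suppose that $af\in I$ for some $f\notin I$, and choose such an $f$ with $\mu(f)$ least. By Theorem \ref{thm:dube}, there is an $h\in I$ of degree at most $D$ whose leading term divides that of $af$. In particular $\mu(h)$ divides $\mu(af)=\mu(f)$. The polynomial
\[
f'=c(h)f-c(f)\frac{\mu(f)}{\mu(h)}\,h
\]
satisfies $af'\in I$, and either $f'=0$ or $\mu(f')<\mu(f)$. Hence $f'\in I$, and so $c(h)f\in I$. But $c(h)$ has degree at most $D$, and $c(h)\notin I$ because $I\cap k[y]=0$. Now \eqref{eq:hyp} gives $f\in I$, a contradiction.
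\end{proof}

Fix a basis of $\kb$ over $k$ that contains $1$. Let $\mathcal B$ be the set of products $\epsilon\, y_1^{a_1}\cdots y_r^{a_r}$, where $\epsilon$ is in this basis and $a_i\in\mathbb{Z}[1/p]\cap[0,1)$. Splitting exponents into integer and fractional parts shows that $\mathcal B$ is a basis of $R[z]$ as an $S$-module. Thus each $G\in R[z]$ is uniquely a finite sum
\[
G=\sum_{\beta\in\mathcal B}\beta\,G_\beta,\qquad G_\beta\in S.
\]
We call the $G_\beta$ the \emph{components} of $G$. No terms cancel in this sum, so the components have degree at most $\deg G$.

\begin{lemma}\label{lem:components}
Assume \eqref{eq:hyp}. An element $G\in R[z]$ lies in $J$ if and only if all its components lie in $I$. In particular, $J$ is proper.
\end{lemma}

\begin{proof}
If the components lie in $I$, then clearly $G\in J$. Conversely, let $G\in J$. Clearing denominators gives $aG\in IR[z]$ for some nonzero $a\in R$. Since $a$ is integral over $k[y]$, it divides a nonzero element of $k[y]$, namely the constant term of an integral equation of least degree. So we may take $a\in k[y]$. Since $IR[z]=\bigoplus_\beta\beta I$, each $aG_\beta$ lies in $I$, and then $G_\beta\in I$ by Lemma \ref{lem:saturated}.
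\end{proof}

\subsection{A quotient of $J$ is maximal}

\begin{lemma}\label{lem:coordinates}
There is an invertible $\kb$-linear change of variables from $z$ to $u=(u_1,\ldots,u_m)$ such that
\begin{enumerate}
\item $u_1$ takes distinct values at distinct zeros of $J$ in $\Omega^m$, and
\item for each $j$, the ideal $J$ contains a nonzero $w_j\in\kb[y,u_j]$ of degree at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dependent}, $J$ has finitely many zeros. For $c\in\kb$ put
\[
u_1=z_1+cz_2+\cdots+c^{m-1}z_m,\qquad u_j=z_j\quad(j>1).
\]
The difference of the values of $u_1$ at two distinct zeros is a nonzero polynomial in $c$. Since $\kb$ is infinite, we can choose $c$ so that (1) holds.

Again by \eqref{eq:dependent}, the algebra $\kb(y)[z]/I\kb(y)[z]$ is finite-dimensional over $\kb(y)$, so each $u_j$ is algebraic in it. Clearing denominators shows that $I\kb[y,u]\cap\kb[y,u_j]\neq0$. The ideal $I\kb[y,u]$ is generated in degree at most $d$ in the $n$ variables $y,u$, so Corollary \ref{cor:elim} over $\kb$ gives (2).
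\end{proof}

\begin{theorem}\label{thm:G}
Assume \eqref{eq:hyp}. There is a $G\in R[z]$ of degree at most $nD$ such that $J:G$ is a maximal ideal of $F[z]$.
\end{theorem}

\begin{proof}
Take $u_j$ and $w_j$ from Lemma \ref{lem:coordinates}. Since $J$ is proper, $w_j\notin F$, so $w_j$ is a nonempty product of irreducible polynomials of $F[u_j]$. The finitely many coefficients of these factors lie in the fraction field of $\kb[y_1^{1/q},\ldots,y_r^{1/q}]$ for some $q$. That ring is a polynomial ring over $\kb$, so by Theorem \ref{thm:gauss} we may take the factors in $R[u_j]$.

List the factors of all the $w_j$, with repetitions. Choose a sublist, as long as possible, whose product $G$ is not in $J$. (The empty sublist has product $1\notin J$.) Then $G$ divides $w_1\cdots w_m$ in $R[z]$, so $\deg G\leq mD\leq nD$.

For each $j$, the sublist omits some factor $\pi_j$ of $w_j$, since $w_j\in J$ and $G\notin J$. Because the sublist is as long as possible, $\pi_jG\in J$. Thus $J:G$ is a proper ideal of $F[z]=F[u]$ that contains an irreducible polynomial $\pi_j\in F[u_j]$ for each $j$. It also contains $J$, so $u_1$ takes distinct values at its zeros. By Lemma \ref{lem:criterion}, it is maximal.
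\end{proof}

\subsection{The bound for primality}\label{sec:final}

\begin{theorem}\label{thm:onesided}
If \eqref{eq:hyp} holds, then $I$ is prime.
\end{theorem}

\begin{proof}
Take $G$ from Theorem \ref{thm:G}. Since $G\notin J$, some component $g$ of $G$ is not in $I$, and $\deg g\leq nD$. Let $f\in(J:G)\cap S$. Then $fG\in J$, and $fg$ is a component of $fG$, so $fg\in I$ by Lemma \ref{lem:components}. By \eqref{eq:hyp}, $f\in I$. Hence $I=(J:G)\cap S$ is the contraction of a maximal ideal, and so it is prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show, for $n,d\geq2$, that primality up to $b=(2d)^{2^{2n+1}}$ implies \eqref{eq:hyp}. Since $4n+2\leq2^{2^n}$, we have $2(nD+1)\leq(2d)^{2^n}$, and therefore
\[
nD\leq2(nD+1)^{2^{n+1}}\leq\bigl((2d)^{2^n}\bigr)^{2^{n+1}}=b.
\]
Let $g\notin I$ have degree at most $nD$. By Lemma \ref{lem:quotient} with $e=nD$, the ideal $I:g$ is generated by polynomials $f$ of degree at most $b$. Each of them satisfies $fg\in I$, so each lies in $I$ by primality up to $b$. Hence $I:g=I$, as required.
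\end{proof}

\section{Maximal ideals}\label{sec:max}

A proper ideal $I$ is \emph{maximal up to $b$} if every $f\notin I$ of degree at most $b$ is invertible modulo $I$. Using Noether normalization, Simmons and Towsner \cite[Section 5]{ST} showed for $d\geq2$ that maximality up to $4d^4$ when $n=2$, or up to $(2d)^{(n-1)\,n!\,2^{(n-2)n}}$ when $n>2$, implies maximality. The splitting of the variables used above gives the same bound for $n=2$ and a smaller one for $n>2$.

\begin{theorem}
Let $I\subseteq k[x_1,\ldots,x_n]$ be a proper ideal generated in degree at most $d$, where $d\geq2$. If $I$ is maximal up to $2nd^{2^n}$, then $I$ is maximal.
\end{theorem}

\begin{proof}
Define $S$, $D$, $y$, and $z$ as in Section \ref{sec:main}, now allowing $m=0$. By \eqref{eq:dependent} and Corollary \ref{cor:elim}, there are nonzero $w_j\in I\cap k[y,z_j]$ of degree at most $D$. Each $w_j$ involves $z_j$, since $I\cap k[y]=0$. Let $h\in k[y]$ be the product over $j$ of the leading coefficient of $w_j$ as a polynomial in $z_j$. Then $(S/I)[1/h]$ is an integral extension of $k[y][1/h]$.

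Suppose $r>0$. The polynomial $f=1+y_1h$ is not in $I$ and has degree at most $1+(n-1)D\leq nD$, so it is invertible in $S/I$. An element that is invertible in an integral extension is already invertible in the smaller ring, so $f$ is a unit of $k[y][1/h]$. This is impossible, because $f$ is nonconstant and coprime to $h$.

Hence $r=0$ and $w_j\in k[z_j]$. Division by the $w_j$ shows that every polynomial is congruent modulo $I$ to one of degree at most $nD$. So every nonzero element of $S/I$ is invertible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} W.~W. Adams and P.~Loustaunau, \emph{An introduction to Gr\"obner bases}, Graduate Studies in Mathematics 3, American Mathematical Society, 1994.

\bibitem{Chi} A.~L. Chistov, Double-exponential lower bound for the degree of any system of generators of a polynomial prime ideal, \emph{St. Petersburg Math. J.} \textbf{20} (2009), 983--1001.

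\bibitem{vdDS} L.~van den Dries and K.~Schmidt, Bounds in the theory of polynomial rings over fields. A nonstandard approach, \emph{Invent. Math.} \textbf{76} (1984), 77--91.

\bibitem{Dub} T.~W. Dub\'e, The structure of polynomial ideals and Gr\"obner bases, \emph{SIAM J. Comput.} \textbf{19} (1990), 750--773.

\bibitem{GTZ} P.~Gianni, B.~Trager, and G.~Zacharias, Gr\"obner bases and primary decomposition of polynomial ideals, \emph{J. Symbolic Comput.} \textbf{6} (1988), 149--167.

\bibitem{Her} G.~Hermann, Die Frage der endlich vielen Schritte in der Theorie der Polynomideale, \emph{Math. Ann.} \textbf{95} (1926), 736--788.

\bibitem{Kem} G.~Kemper, The calculation of radical ideals in positive characteristic, \emph{J. Symbolic Comput.} \textbf{34} (2002), 229--238.

\bibitem{Lang} S.~Lang, \emph{Algebra}, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem{SG} K.~Schmidt-G\"ottsch, Polynomial bounds in polynomial rings over fields, \emph{J. Algebra} \textbf{125} (1989), 164--180.

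\bibitem{Sei} A.~Seidenberg, Constructions in algebra, \emph{Trans. Amer. Math. Soc.} \textbf{197} (1974), 273--313.

\bibitem{ST19} W.~Simmons and H.~Towsner, Proof mining and effective bounds in differential polynomial rings, \emph{Adv. Math.} \textbf{343} (2019), 567--623.

\bibitem{ST} W.~Simmons and H.~Towsner, Explicit polynomial bounds on prime ideals in polynomial rings over fields, \emph{Pacific J. Math.} \textbf{306} (2020), 721--754. Bounds and numbering are quoted from arXiv:1808.04805.

\bibitem{Ste} A.~Steel, Conquering inseparability: primary decomposition and multivariate factorization over algebraic function fields of positive characteristic, \emph{J. Symbolic Comput.} \textbf{40} (2005), 1053--1075.

\end{thebibliography}

\end{document}
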